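\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=20truemm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\allowdisplaybreaks

\title{Maximum of the convex interface model in random external fields:\\
leading order and quenched limit laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the maximum of the $\nabla\phi$ interface model on $[-N,N]^d\cap\Z^d$, $d\ge5$, with a uniformly convex potential and an i.i.d.\ symmetric external field whose tail is roughly $e^{-cr^\alpha}$. For every such potential we find the leading order of the maximum, for almost every realization of the field. Until now this was known only for the quadratic potential, and for heavier tails only in probability. Under suitable regularity assumptions we also find the quenched limit law, which changes at $\alpha=1$. It is Gumbel with deterministic normalization for $\alpha>1$, random for $\alpha=1$, and Gaussian for $\alpha<1$. Without disorder we obtain the Gumbel law for every uniformly convex potential and every $d\ge3$.
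\end{abstract}

\begin{center}{\small{\bfseries Key words} Random interfaces, Ginzburg--Landau fields, quenched disorder, extreme values.}\end{center}

2020 Mathematics Subject Classification: 60K35, 60G70, 82B24, 82B44.

\section{Introduction}
\subsection{Model and result}

A high peak of an interface in a random medium can be produced by the medium, by thermal fluctuations, or by both. This paper determines how the two mechanisms combine, both in the size of the maximum and in its limit law.

Let $\Lambda_N=[-N,N]^d\cap\Z^d$. The potential $V\in C^2(\R)$ is always assumed to be even, with $V(0)=0$ and
\[
0<c_-\le V''\le c_+<\infty .
\]
For an external field $f:\Z^d\to\R$ and a finitely supported $\phi:\Z^d\to\R$, put
\[
H^f(\phi)=\sum_{\{x,y\}:\,x\sim y}V(\phi(x)-\phi(y))-\sum_x f(x)\phi(x).
\]
The Gibbs measure with zero boundary conditions is
\[
\mu_N^f(d\phi)=\frac1{Z_N^f}e^{-H^f(\phi)}\prod_{x\in\Lambda_N}d\phi(x),\qquad \phi=0\text{ outside }\Lambda_N .
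\]
We write $m_N^f(x)$ for the mean of $\phi(x)$ under $\mu_N^f$, and $M_N=\max_{x\in\Lambda_N}\phi(x)$. The Gaussian model is the case $V(r)=r^2/(4d)$. Let $\Delta\phi(x)=\frac1{2d}\sum_{y\sim x}(\phi(y)-\phi(x))$, let $G(x)=(-\Delta)^{-1}(0,x)$, and let $G^*=G(0)$.

The disorder $\eta=\{\eta(x)\}_{x\in\Z^d}$ is i.i.d.\ and symmetric, with law $\Pb$. As in Sakagawa \cite{S}, it satisfies one of the conditions
\begin{align*}
(A_\alpha):&\quad r^{-\alpha}\log\Pb(\eta(0)\ge r)\to-c_\alpha\in(-\infty,0)\ \text{ as }r\to\infty,\text{ where }\alpha\in(0,2],\\
(\widetilde A):&\quad r^{-2}\log\Pb(\eta(0)\ge r)\to-\infty\ \text{ as }r\to\infty .
\end{align*}
Under $(\widetilde A)$, which includes bounded disorder and $\eta\equiv0$, we set $\alpha=2$.

We recall what is known. Infinite volume states were studied in \cite{CK,D}. Dario, Harel and Peled \cite{DHP} showed that a single height has bounded fluctuations exactly when $d\ge5$. The closest work to ours is \cite{S}, which treats the Gaussian model in $d\ge5$ and shows that $M_N/(\log N)^{1/\alpha}$ converges to
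\begin{equation}\label{Mstar}
M^*=\begin{cases}
(d/c_\alpha)^{1/\alpha}G^*&\text{under }(A_\alpha),\ \alpha\le1,\\
(d/c_\alpha)^{1/\alpha}\|G\|_{\alpha/(\alpha-1)}&\text{under }(A_\alpha),\ 1<\alpha<2,\\
(2dG^*+d\|G\|_2^2/c_2)^{1/2}&\text{under }(A_2),\\
(2dG^*)^{1/2}&\text{under }(\widetilde A).
\end{cases}
\end{equation}
There the convergence holds for almost every $\eta$ under $(\widetilde A)$, and under $(A_2)$ when $2dG^*>\|G\|_2^2/c_2$. In the other cases it is annealed. Two problems are left open in \cite[Section 1.3]{S}: non-Gaussian potentials, for which even the order of $M_N$ was unknown, and the limit law of $M_N$. Without disorder, Chiarini, Cipriani and Hazra \cite{CCH1,CCH2} proved the Gumbel law for the Gaussian model in $d\ge3$. For non-Gaussian potentials the results on the maximum that we know of, such as \cite{BW,WZ}, concern $d=2$ and $\eta\equiv0$.

We address both problems. Under $(A_\alpha)$ let $\cC(f)=c_\alpha\sum_x|f(x)|^\alpha$. Under $(\widetilde A)$ let $\cC(0)=0$ and $\cC(f)=\infty$ for $f\ne0$. With all infima taken over finitely supported functions, define
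\begin{gather*}
J_f(h)=\inf_{\psi(0)\ge h}H^f(\psi)-\inf_\psi H^f(\psi),\qquad I(h)=\inf_f\{\cC(f)+J_f(h)\},\\
h_N=\sup\{h:\ I(h)\le d\log N\}.
\end{gather*}
Thus $I(h)$ is the least total cost of a peak of height $h$. Some statements use the following additional conditions.
\begin{align*}
(Q):&\quad V(r)/r^2\to1/(4d)\text{ as }r\to\infty.\\
(B_\alpha):&\quad V''(r)\to1/(2d)\text{ as }r\to\infty,\text{ and on some half-line }(r_0,\infty)\text{ the law of }\eta(0)\\
&\quad\text{has a density }e^{-W}\text{ with }W\in C^1\text{ and }W'(r)\sim\alpha c_\alpha r^{\alpha-1},\text{ where }\alpha\in(0,2).
\end{align*}
Condition $(B_\alpha)$ implies $(A_\alpha)$ and $(Q)$. Other values of the limits for $V$ reduce to these by rescaling $\phi$.

\begin{theorem}\label{thm1}
Let $d\ge5$ and assume $(A_\alpha)$ or $(\widetilde A)$. Then $h_N\asymp(\log N)^{1/\alpha}$, and $\Pb$-a.s.,
\[
\lim_{N\to\infty}\mu_N^\eta\bigl(|M_N/h_N-1|>\ve\bigr)=0\quad\text{for every }\ve>0 .
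\]
If $(Q)$ holds, then $h_N\sim M^*(\log N)^{1/\alpha}$.
\end{theorem}

For the limit laws, define deterministic numbers $b_N$ and $\lambda_N$ by
\[
\sum_{x\in\Lambda_N}\E\bigl[\mu_N^\eta(\phi(x)>b_N)\bigr]=1,\qquad
\lambda_N=\begin{cases}\alpha d\log N/h_N&\text{under }(A_\alpha),\\ I'(h_N)&\text{under }(\widetilde A).\end{cases}
\]
We shall see that $b_N\sim h_N$ and $\lambda_N\asymp(\log N)^{1-1/\alpha}$. Set
\[
F_N^\eta(z)=\mu_N^\eta\bigl(\lambda_N(M_N-b_N)\le z\bigr).
\]

\begin{theorem}\label{thm2}
Let $d\ge5$.
\begin{enumerate}[$(i)$]
\item Assume $(\widetilde A)$, or assume $(A_2)$ and $(Q)$. Then $\Pb$-a.s., $F_N^\eta(z)\to\exp\{-e^{-z}\}$ for every $z\in\R$.
\item Assume $(B_\alpha)$ with $1<\alpha<2$. Then $F_N^\eta(z)\to\exp\{-e^{-z}\}$ in $\Pb$-probability for every $z\in\R$.
\end{enumerate}
\end{theorem}

The restriction $\alpha>1$ is sharp. Let $\Phi$ be the standard normal distribution function, and read $\Phi(a/0)$ as $\one\{a\ge0\}$.

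\begin{theorem}\label{thm3}
Let $d\ge5$ and assume $(B_\alpha)$ with $\alpha\le1$. Put $\sigma=c_1/\sqrt{G^*}$ if $\alpha=1$ and $\sigma=0$ if $\alpha<1$. Let $\{\xi_i\}$ be a Poisson process on $\R$ with intensity $e^{-a-\sigma^2/2}da$. Then, for every $z\in\R$,
\begin{equation}\label{randomlimit}
F_N^\eta(z)\longrightarrow\prod_i\Phi\Bigl(\frac{z-\xi_i}{\sigma}\Bigr)\quad\text{in law under }\Pb .
\end{equation}
If $\alpha<1$, then moreover
\begin{equation}\label{gausslimit}
\mu_N^\eta\Bigl(M_N-\max_{x\in\Lambda_N}m_N^\eta(x)\le z\Bigr)\longrightarrow\Phi\bigl(z/\sqrt{G^*}\bigr)\quad\text{in }\Pb\text{-probability}.
\end{equation}
\end{theorem}

\begin{remark}
The product in \eqref{randomlimit} has mean $\exp\{-e^{-z}\}$. So the annealed limit is Gumbel in all cases of Theorems \ref{thm2} and \ref{thm3}, and only the quenched law sees the transition at $\alpha=1$.
\end{remark}

\begin{remark}
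The Gaussian potential satisfies all our conditions on $V$. For it, Theorem \ref{thm1} makes the result of \cite{S} almost sure in every case, and Theorem \ref{thm2}$(i)$ needs no assumption beyond those of \cite{S}.
\end{remark}

\begin{remark}
We use $d\ge5$, rather than $d\ge3$, only through the square summability of $G$, and this is needed only to handle nonzero disorder. For $\eta\equiv0$, Theorems \ref{thm1} and \ref{thm2}$(i)$ therefore hold, with the same proofs, for every $V$ and every $d\ge3$.
\end{remark}

\subsection{On the result and strategy of the proof}

In the Gaussian model, $\phi$ is a free field plus a linear function of $\eta$. For general $V$ there is no such decomposition, and we replace it by two facts.

The first concerns an arbitrary fixed field. The logarithm of the joint density of two heights is uniformly concave, and its mixed derivative is bounded by a multiple of $G(x-y)$. Together with the FKG inequality, this shows that high points are almost independent (Proposition \ref{indep}). The separate treatment of near and distant pairs follows \cite{CCH1,CCH2}, but no Gaussian computation is needed. The Helffer--Sj\"ostrand formula was used for a different kind of decoupling by Rodriguez \cite{R}.

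The second concerns the mean height. It is Lipschitz in each $\eta(y)$, with constant of order $G(x-y)$; an estimate of this type underlies the variance bound of \cite{DHP}. Hence, as in \cite{S}, only the disorder in a bounded box around $x$ matters at the scale $h_N$. We show that the response to this local field is given by the zero temperature equation (Lemma \ref{local}). This leads to the function $I$ and to Theorem \ref{thm1}. The approximation does not depend on $N$, so the Borel--Cantelli lemma is needed only along $N=2^k$. This removes the obstacle described in \cite[Remark 3.1]{S}.

For the limit laws we show that the disorder near any site which can carry the maximum has an essentially unique shape. When $\alpha>1$, the mean height at such a site lies below $b_N$ by an amount of order $\lambda_N\to\infty$. Many sites then compete, and the disorder averages out. When $\alpha\le1$, only boundedly many sites compete.

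\subsection{Discussion}

\noindent{\em The assumptions}: Under $(A_2)$ we use $(Q)$ to make the optimal shape unique, and we do not determine the limit law without it. We also do not know whether Theorem \ref{thm2}$(ii)$ holds almost surely, or without a smooth density.

\medskip
\noindent{\em Other settings}: Symmetry of $\eta$ is used to center the mean height, as in \cite{DHP}. Nonsymmetric disorder and the disordered model in $d\le4$ are not treated here.

\medskip
Section 2 contains the deviation estimates. Theorem \ref{thm1} is proved in Section 3, and Theorems \ref{thm2} and \ref{thm3} in Section 4. Positive constants $c,C$ do not depend on $N$ and may change between occurrences. We write $|x|$ for the maximum norm, $\Lambda_R(x)=x+\Lambda_R$, and $\one_x$ for the indicator of $\{x\}$.

\section{Deviations of the heights and of their means}

Put $\cL\phi(x)=\sum_{y\sim x}V'(\phi(x)-\phi(y))$. We start from the following known estimates.

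\begin{prop}\label{known}
There is a function $g(x)=C(1+|x|)^{2-d}$ such that the following hold for every finite $D\subset\Z^d$, with outer boundary $\partial D$.
\begin{enumerate}[$(i)$]
\item For all functions $u,v$ and all $x\in D$,
\[
u(x)-v(x)\le\sum_{y\in D}g(x-y)(\cL u-\cL v)_+(y)+\max_{\partial D}(u-v)_+ .
\]
The same holds with $-\Delta$ in place of $\cL$.
\item Under the Gibbs measure on $D$ with any boundary condition and any external field, increasing functions are positively correlated. If $F_1,F_2$ are $C^1$ with bounded derivatives, then
\[
|\Cov(F_1,F_2)|\le\sum_{x,y\in D}\|\partial_xF_1\|_\infty\|\partial_yF_2\|_\infty\,g(x-y).
\]
\end{enumerate}
\end{prop}

Indeed, consider a nearest neighbor walk with symmetric, possibly time dependent, rates in $[c_-,c_+]$. By the Nash--Aronson estimate \cite[Appendix B]{GOS}, its heat kernel is at most $C(1\vee t)^{-d/2}\exp\{-c|x-y|/\sqrt{1\vee t}\}$. Its Green function, with or without killing, is therefore at most $g$. This gives $(i)$, because $\cL u-\cL v$ is minus the generator of such a walk applied to $u-v$. Part $(ii)$ follows from the Helffer--Sj\"ostrand formula (\cite[Section 2]{DGI}, \cite[Section 4]{F})
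\[
\Cov(F_1,F_2)=\sum_{x\in D}\int_0^\infty E\bigl[\partial_xF_1(\phi_0)\,\partial_{X_t}F_2(\phi_t);\ t<\tau_D\bigr]dt .
\]
Here $\phi_t$ is the stationary Langevin dynamics, $X$ starts at $x$ and jumps with rates $V''(\nabla\phi_t)$, and $\tau_D$ is its exit time. The external field enters only the drift of $\phi_t$.

In particular,
\begin{equation}\label{lip}
0\le\frac{\partial m_N^f(x)}{\partial f(y)}=\Cov_{\mu_N^f}(\phi(x),\phi(y))\le g(x-y).
\end{equation}
For $d\ge5$ we have $\|g\one_{\Lambda_L^c}\|_2\le CL^{-1/2}$. We also use the following consequence of transience, valid for finitely supported $\psi$:
\begin{equation}\label{trans}
\|\psi\|_\infty\le C\|\nabla\psi\|_2 .
\end{equation}

\subsection{A fixed external field}

In this subsection $\mu=\mu_N^f$ and $m=m_N^f$, expectation under $\mu$ is denoted by $E$, and all constants are independent of $f$.

\begin{lemma}\label{marg}
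Let $x\ne y$ be in $\Lambda_N$, and let $e^{-U}$ be the density of $\phi(x)$, or of $(\phi(x),\phi(y))$. Then $c\le\mathrm{Hess}\,U\le C$. In the second case $|\partial_1\partial_2U|\le Cg(x-y)$. Moreover, $s\mapsto E[\phi(y)\mid\phi(x)=s]$ is Lipschitz with constant $Cg(x-y)$.
\end{lemma}

\begin{proof}
By \eqref{trans}, $H^f(\phi)-c\phi(x)^2-c\phi(y)^2$ is convex. Marginals of log-concave functions are log-concave (Pr\'ekopa's theorem, see \cite{BL}), which gives the lower bound. For $a,b$ among the retained sites, differentiation under the integral gives
\[
\partial_a\partial_bU=E[\partial_a\partial_bH^f\mid\cdot\,]-\Cov(\cL\phi(a),\cL\phi(b)\mid\cdot\,),
\]
where we condition on the retained heights. Similarly, the derivative of the conditional mean is $-\Cov(\phi(y),\cL\phi(x)\mid\phi(x)=s)$. The conditioned measures are Gibbs measures on smaller sets. The function $\cL\phi(a)$ has bounded derivatives and involves only $a$ and its neighbors. So Proposition \ref{known}$(ii)$ gives the remaining bounds.
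\end{proof}

Integration by parts gives $1=\Cov(\phi(x),U'(\phi(x)))\le C\Var\phi(x)$. Hence
\begin{equation}\label{slope}
c\le\frac{d}{ds}m_N^{f+s\one_x}(x)\le C .
\end{equation}
The logarithm of $E[e^{t\phi(x)}]$ is $\int_0^tm_N^{f+s\one_x}(x)\,ds$, so
\begin{equation}\label{subg}
\mu(|\phi(x)-m(x)|>r)\le2e^{-cr^2}.
\end{equation}
Let $t_x(h)$ be the solution $t$ of $m_N^{f+t\one_x}(x)=h$. By \eqref{slope}, it is Lipschitz in $h$ and comparable to $h-m(x)$. Put
\[
p_x(h)=\mu(\phi(x)>h),\qquad j_x(h)=\int_0^\infty\bigl(h-m_N^{f+s\one_x}(x)\bigr)_+ds\asymp(h-m(x))_+^2 .
\]

\begin{lemma}\label{one}
For all $x,y\in\Lambda_N$ and $h\in\R$:
\begin{enumerate}[$(i)$]
\item $p_x(h)\le e^{-j_x(h)}$ and $p_x(h-C)\ge\frac12\exp\{-j_x(h)-C\sqrt{j_x(h)}\}$;
\item $-\partial_h\log p_x(h)=t_x(h)_++O(1)$ and $\partial_{f(x)}\log p_x(h)=(h-m(x))_++O(1)$;
\item $\bigl|\partial_{f(y)}\sqrt{1-\log p_x(h)}\bigr|\le Cg(x-y)$.
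\end{enumerate}
\end{lemma}

\begin{proof}
Let $t=t_x(h)$. If $t\le0$, then $j_x(h)=0$ and $(i)$ follows from \eqref{subg}. If $t>0$, then $j_x(h)=th-\log E[e^{t\phi(x)}]$, and the upper bound is Chernoff's inequality. Under $\mu_N^{f+t\one_x}$ the event $|\phi(x)-h|<C$ has probability at least $1/2$. Its $\mu$-probability is thus at least $\frac12e^{-j_x(h)-Ct}$, which proves $(i)$.

Let $e^{-U}$ be the density of $\phi(x)$, and let $s_0$ be its mode. Under $\mu_N^{f+t\one_x}$ the mean of $U'(\phi(x))$ is $t$. Since $U'$ is Lipschitz, $U'(h)=t_x(h)+O(1)$. Taking $h=m(x)$ gives $s_0=m(x)+O(1)$. The two derivatives in $(ii)$ equal
\[
E[U'(\phi(x))\mid\phi(x)>h]\quad\text{and}\quad E[\phi(x)\mid\phi(x)>h]-m(x).
\]
For $h\ge s_0$, the conditional density of $r=\phi(x)-h$ is $e^{-cr^2}$ times a nonincreasing function. Its mean is therefore bounded, and $(ii)$ follows. Both displayed quantities are nonnegative and nondecreasing in $h$, so they are bounded for $h<s_0$. This completes $(ii)$.

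The law of $\phi(x)$ given $\phi(x)>h$ dominates its unconditioned law. A monotone coupling, Lemma \ref{marg} and $(ii)$ give
\[
|\partial_{f(y)}\log p_x(h)|=\bigl|E[\phi(y)\mid\phi(x)>h]-m(y)\bigr|\le Cg(x-y)\bigl(1+(h-m(x))_+\bigr).
\]
By $(i)$ the last factor is at most $C\sqrt{1-\log p_x(h)}$, which proves $(iii)$.
\end{proof}

\begin{prop}\label{indep}
Let $S\subset\Lambda_N$, $\Theta=\sum_{x\in S}p_x(h)$ and $a=(h-\max_Sm)_+$. Then
\[
0\le\mu\bigl(\max_S\phi\le h\bigr)-\prod_{x\in S}(1-p_x(h))\le\frac{C\Theta^2}{\log N}+\frac CN+C(\log N)^{3d}e^{-ca^2}\Theta .
\]
The last term can be omitted if distinct points of $S$ are at distance at least $(\log N)^3$.
\end{prop}

\begin{proof}
Let $A_x=\{\phi(x)>h\}$ and order $S$. We first use an argument that goes back to Lebowitz \cite{Le} and Newman \cite{Ne}. The function $\sum_{y<x}\one_{A_y}-\one_{\bigcup_{y<x}A_y}$ is increasing, so
\[
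0\le\Cov\bigl(\one_{\bigcup_{y<x}A_y},\one_{A_x}\bigr)\le\sum_{y<x}\Cov(\one_{A_y},\one_{A_x}).
\]
By induction, the difference in the statement lies between $0$ and $\sum_{y<x}\Cov(\one_{A_x},\one_{A_y})$. Fix a pair, and let $\rho=e^{-U}$ be the density of $(\phi(x),\phi(y))$.

Suppose that $|x-y|\ge(\log N)^3$. Let $B$ be the square with center $(m(x),m(y))$ and side $2\log N$. For $(s,t),(s',t')\in B$, the bound on $\partial_1\partial_2U$ gives
\[
\rho(s,t)\rho(s',t')\le e^{C/\log N}\rho(s,t')\rho(s',t).
\]
Integrate over $(s,t)\in B\cap(h,\infty)^2$ and $(s',t')\in B$, and use \eqref{subg}. This yields
\[
\mu(A_x\cap A_y)\le e^{C/\log N}p_x(h)p_y(h)+Ce^{-c(\log N)^2}.
\]
Summing over these pairs gives the first two error terms.

For the other pairs it suffices to show that $\mu(A_x\cap A_y)\le Ce^{-ca^2}(p_x(h)+p_y(h))$, and we may take $a$ large. Since $\nabla U$ is Lipschitz and has mean zero, $|\nabla U(m(x),m(y))|\le C$. For $s,t>h$, both coordinates of $v=(s-m(x),t-m(y))$ are at least $a$, and $\nabla U(s,t)\cdot v\ge c|v|^2-C|v|$. Hence $\partial_1U\ge ca$ or $\partial_2U\ge ca$ at $(s,t)$.

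Where $\partial_2U\ge ca$, the upper bound on the Hessian gives $\rho(s,t)\le e^{-c''a^2}\rho(s,t-c'a)$ for suitable constants $c',c''>0$. The shifted point still has first coordinate above $h$. So this part of $(h,\infty)^2$ has probability at most $e^{-c''a^2}p_x(h)$. The other part is symmetric.
\end{proof}

\subsection{The variational problem}

Complete the finitely supported functions in the norm $\|\nabla\psi\|_2$. By \eqref{trans}, the elements of this Hilbert space are functions vanishing at infinity. For finitely supported $f$, the functional $H^f$ is continuous and uniformly convex on this space. Its unique minimizer $u^f$ solves $\cL u^f=f$. Proposition \ref{known}$(i)$ with $D\uparrow\Z^d$ gives
\begin{equation}\label{ulip}
u^f(x)-u^{f'}(x)\le\sum_yg(x-y)(f-f')_+(y).
\end{equation}
For $s>0$, the function $v=u^{f+s\one_0}-u^f$ is thus nonnegative, and the equations at $0$ give $s\le2dc_+v(0)$. So $s\mapsto u^{f+s\one_0}(0)$ has slopes in $[c,C]$.

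This map is the derivative of $s\mapsto-\inf H^{f+s\one_0}$. If $t\ge0$ and $\psi(0)\ge h$, then $H^f(\psi)\ge th+\inf H^{f+t\one_0}$. Equality holds for $\psi=u^{f+t\one_0}$, with the least $t\ge0$ for which $\psi(0)\ge h$. Therefore
\begin{equation}\label{Jformula}
J_f(h)=\int_0^\infty\bigl(h-u^{f+s\one_0}(0)\bigr)_+ds\asymp(h-u^f(0))_+^2 .
\end{equation}
In particular $J_f(h)$ is convex in $h$ and nonincreasing in $f$, and we may restrict to $f\ge0$ in the definition of $I$. Under $(\widetilde A)$ we have $I=J_0$, and for $h>0$ the derivative $I'(h)\asymp h$ is the solution $t$ of $u^{t\one_0}(0)=h$.

\begin{lemma}\label{var1}
We have $h_N\asymp(\log N)^{1/\alpha}$. For every $\ve\in(0,1)$ there is $\kappa>0$ such that, for large $N$,
\[
I((1-\ve)h_N)\le(d-\kappa)\log N,\qquad I((1+\ve)h_N)\ge(d+\kappa)\log N .
\]
\end{lemma}

\begin{proof}
Let $h\ge1$. Taking $f=0$ if $\alpha=2$, and $f=Ch\one_0$ otherwise, gives $I(h)\le Ch^\alpha$. Since $\alpha\le2$,
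\begin{equation}\label{cs}
|u^f(0)|\le\langle g,|f|\rangle\le C\|f\|_2\le C\,\cC(f)^{1/\alpha}.
\end{equation}
With \eqref{Jformula} this gives $I(h)\ge ch^\alpha$, and the first claim follows.

Let $f\ge0$ be nearly optimal for $I((1+\ve)h)$. By \eqref{cs}, $\theta\langle g,f\rangle\le\ve h/2$ for some $\theta=\theta(\ve)\in(0,1)$. By \eqref{ulip}, convexity and $J_f(0)=0$,
\[
J_{(1-\theta)f}(h)\le J_f\bigl((1+\ve/2)h\bigr)\le\frac{1+\ve/2}{1+\ve}J_f((1+\ve)h).
\]
Also $\cC((1-\theta)f)=(1-\theta)^\alpha\cC(f)$. Thus $I(h)\le(1-c(\ve))I((1+\ve)h)$ for every $\ve$. The second claim follows, since $I((1-\ve/2)h_N)\le d\log N<I((1+\ve/2)h_N)$.
\end{proof}

Under $(Q)$ the optimal field has an explicit shape. Put $f^*=0$ under $(\widetilde A)$. Under $(A_\alpha)$ put
\[
f^*=\frac{\one_0}{G^*}\ \ (\alpha\le1),\qquad
f^*=\frac{G^{1/(\alpha-1)}}{\sum_xG(x)^{\alpha/(\alpha-1)}}\ \ (1<\alpha<2),\qquad
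f^*=\frac{G}{2c_2G^*+\|G\|_2^2}\ \ (\alpha=2).
\]

\begin{lemma}\label{var2}
Assume $(Q)$, and let $h\to\infty$.
\begin{enumerate}[$(i)$]
\item For each $K$, $\|u^f-G*f\|_\infty=o(h)$ uniformly over finitely supported $f$ with $\|f\|_2\le Kh$.
\item $I(h)\sim d(h/M^*)^\alpha$. Hence $h_N\sim M^*(\log N)^{1/\alpha}$.
\item For each $\ve>0$ there is $\kappa>0$ such that, for large $h$, $\|f/h-f^*\|_2\ge\ve$ implies $\cC(f)+J_f(h)\ge(1+\kappa)I(h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By translation it suffices to bound $v=u^f-G*f$ at $0$. Restricting $f$ to $\Lambda_L$ changes $v(0)$ by at most $CL^{-1/2}h$. So we may assume that $f$ is supported in a fixed $\Lambda_L$. Convexity and $(Q)$ give $V'(r)=r/(2d)+o(|r|)$. As $\|u^f\|_\infty\le Ch$, it follows that $\|\Delta v\|_\infty=o(h)$. For $R\ge2L$ we have $|v|\le C_LhR^{2-d}$ outside $\Lambda_R$. Proposition \ref{known}$(i)$ gives $|v(0)|\le R^2o(h)+C_LhR^{2-d}$, which proves $(i)$.

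By $(i)$ and \eqref{Jformula}, uniformly for $\|f\|_2\le Kh$,
\[
J_f(h)=\frac1{2G^*}\bigl(h-\langle G,f\rangle+o(h)\bigr)_+^2 .
\]
By \eqref{cs}, this covers all $f$ of cost $O(h^\alpha)$. Hence $I(h)/h^\alpha$ converges to the value of the problem
\[
\min\Bigl\{\cC(f)+\frac{(1-\langle G,f\rangle)_+^2}{2G^*}\Bigr\}\ \text{ if }\alpha=2,\qquad
\min\{\cC(f):\langle G,f\rangle\ge1\}\ \text{ if }\alpha<2 .
\]
Fields of total cost $(1+o(1))I(h)$, divided by $h$, form a minimizing sequence for this problem, with the constraint satisfied up to $o(1)$.

It remains to see that such sequences converge in $\ell^2$ to $f^*$, whose value is $d/(M^*)^\alpha$. Under $(\widetilde A)$ this is trivial. Under $(A_2)$ the functional is strongly convex and $f^*$ is its critical point. For $1<\alpha<2$ it follows from H\"older's inequality and the uniform convexity of $\ell^\alpha$. For $\alpha\le1$, use $\|f\|_1\le\|f\|_\alpha$ and $G(y)\le G^*-1$ for $y\ne0$. These give $\langle G,f\rangle\le G^*\|f\|_\alpha-\sum_{y\ne0}|f(y)|$, which implies the claim.
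\end{proof}

\subsection{The random mean height}

From now on the field is $\eta$. We write $m=m_N^\eta$, and $p_x,t_x,j_x$ refer to $\mu_N^\eta$. The next lemma, proved by a standard symmetrization, replaces the estimates for linear sums in \cite[Section 2]{S}.

\begin{lemma}\label{conc}
Let $F$ depend on finitely many coordinates, and suppose that $|F(\eta)-F(\eta')|\le\sum_yw_y|\eta(y)-\eta'(y)|$. Then $\Pb(|F-\E F|>r\|w\|_2)\le Ce^{-cr^\alpha}$ for all $r>0$.
\end{lemma}

\begin{proof}
Let $X,X'$ be independent copies of $\eta(0)$, and let $k$ be Lipschitz with constant $w$. For $a\in\R$ and $n\ge1$,
\[
\E(a+k(X)-\E k(X))^{2n}\le\E(a+k(X)-k(X'))^{2n}\le\E(a+w(X-X'))^{2n}.
\]
The first step is Jensen's inequality. The second follows by expanding, since the odd moments vanish. Apply this to the martingale increments of $F$, starting from the last. We get $\E(F-\E F)^{2n}\le\E(\sum_yw_yY_y)^{2n}$, where the $Y_y$ are independent copies of $X-X'$.

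Let $Z$ be standard normal. For $1\le i\le n$ we have $\E Y_y^{2i}\le(Ci^{1/\alpha})^{2i}\le(C'n^{1/\alpha-1/2})^{2i}\E Z^{2i}$. Expanding again and comparing with a Gaussian sum gives $\|F-\E F\|_{L^{2n}}\le Cn^{1/\alpha}\|w\|_2$. Markov's inequality with $n$ of order $r^\alpha$ finishes the proof.
\end{proof}

Call $x$ a \emph{bulk} site if $|x|\le N-\sqrt N$. Given $L$, let $\zeta_x=\eta(x+\cdot)\one_{\Lambda_L}$ under $(A_\alpha)$, and $\zeta_x=0$ under $(\widetilde A)$. Let $\zeta_x^+$ be its positive part.

\begin{lemma}\label{local}
There is a constant $K$ with the following property. For each $\delta>0$ and all sufficiently large $L$, there are events $\cG_N$ with $\Pb(\cG_N^c)\le N^{-2d}$ for large $N$, on which the following hold. For all $x\in\Lambda_N$ and $s\in[0,Kh_N]$, we have $t_x(2h_N)\le Kh_N$ and
\begin{equation}\label{loc1}
m_N^{\eta+s\one_x}(x)\le u^{\zeta_x^++s\one_0}(0)+\delta h_N .
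\end{equation}
If $x$ is a bulk site, then also
\begin{equation}\label{loc2}
\bigl|m_N^{\eta+s\one_x}(x+y)-u^{\zeta_x+s\one_0}(y)\bigr|\le\delta h_N\quad\text{for }|y|\le L/2 .
\end{equation}
\end{lemma}

\begin{proof}
Symmetry gives $\E m(x)=0$. By the tail assumption, \eqref{lip} and Lemma \ref{conc}, outside an event of probability $N^{-3d}$ we have $|\eta|\le Ch_N$ on $\Lambda_{2N}$ and $|m|\le Ch_N$ on $\Lambda_N$. With \eqref{slope}, this determines $K$.

Fix $x$ and put $B=\Lambda_L(x)$. For a deterministic $f$ supported in $B$, let $\mathbf E$ be expectation under $\mu_N^{f+\eta\one_{B^c}}$ averaged over $\eta$, and let $\psi^f=\mathbf E\phi$. Symmetry gives $\psi^0=0$, so $|\psi^f|\le g*|f|$ by \eqref{lip}. By \eqref{subg} and Lemma \ref{conc}, $\mathbf E|\phi(y)-\psi^f(y)|\le C$ for every $y$, uniformly in $f$. Integration by parts gives $\mathbf E\cL\phi=f$ on $\Lambda_N$. Since $V'$ is Lipschitz,
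\[
|\cL\psi^f-f|\le C\quad\text{on }\Lambda_N .
\]
Suppose that $\|f\|_1\le C_Lh_N$, and apply Proposition \ref{known}$(i)$ on $D=\Lambda_R(x)\cap\Lambda_N$ with $R=h_N^{1/4}$. The resulting error is $CR^2+C_Lh_NR^{2-d}=o(h_N)$. For bulk $x$ we obtain $|\psi^f-u^f|=o(h_N)$ on $D$. For every $x$ we obtain $\psi^f(x)\le u^{f_+}(x)+o(h_N)$, because $\psi^f=0\le u^{f_+}$ outside $\Lambda_N$.

Now condition on $\eta\one_B$ and take $f=\eta\one_B+s\one_x$. For $|y|\le L/2$, the variable $m_N^{\eta+s\one_x}(x+y)$ has conditional mean $\psi^f(x+y)$. Its Lipschitz weights on $B^c$ have $\ell^2$ norm at most $CL^{-1/2}$. By Lemma \ref{conc}, it deviates from its conditional mean by more than $\delta h_N/2$ with probability at most $N^{-5d}$, provided that $L$ is large. Take a union bound over $x$, $y$ and integer $s$, and pass to real $s$ by \eqref{lip} and \eqref{ulip}. This proves the lemma under $(A_\alpha)$.

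Under $(\widetilde A)$, for any $\delta'>0$ we have $|\eta|\le\delta'h_N$ on $\Lambda_{2N}$ outside an event of probability $N^{-3d}$. By \eqref{ulip} we may then replace $\eta\one_B$ by $0$.
\end{proof}

Almost surely, $\cG_N$ occurs for all large $N$. On $\cG_N$ and for $h\le2h_N$, integration in $s$ gives
\begin{align}
J_{\zeta_x^+}(h-\delta h_N)&\le j_x(h)&&\text{for all }x\in\Lambda_N,\label{j1}\\
J_{\zeta_x}(h-\delta h_N)&\le j_x(h)\le J_{\zeta_x}(h+\delta h_N)&&\text{for bulk }x.\label{j2}
\end{align}
Here we used that the integrand of $j_x(h)$ vanishes at $s=Kh_N$. By \eqref{loc1}, \eqref{loc2} and monotonicity, the integrands on the left therefore vanish for $s\ge Kh_N$.

\section{Proof of Theorem \ref{thm1}}

The statements about $h_N$ were proved in Lemmas \ref{var1} and \ref{var2}. Fix a small $\ve>0$, take $\kappa$ from Lemma \ref{var1}, and use Lemma \ref{local} with $\delta=\ve$.

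\subsection{Lower bound of the maximum}

Choose $f=f_N\ge0$ with
\[
\cC(f)+J_f((1-\ve)h_N)\le(d-\kappa/2)\log N .
\]
Since $\|f\|_2\le Ch_N$, we can fix $L$, independently of $N$, so that $\sum_{y\notin\Lambda_L}g(y)f(y)\le\ve h_N$. Let $S$ be the set of bulk sites $x\in\lceil(\log N)^3\rceil\Z^d$ such that $\zeta_x\ge f$ on $\Lambda_L$.

These conditions are independent, and each has probability at least $N^{-o(1)}e^{-\cC(f)}$. Under $(\widetilde A)$ this is trivial. Under $(A_\alpha)$ it follows from the bound $\Pb(\eta(0)\ge r)\ge c(\gamma)e^{-(1+\gamma)c_\alpha r^\alpha}$, valid for all $r\ge0$ and $\gamma>0$. Thus $|S|$ is binomial, with mean at least $N^{\kappa/2-o(1)}$. By Chernoff's bound and the Borel--Cantelli lemma, almost surely $|S|\ge N^{d-o(1)}e^{-\cC(f)}$.

On $\cG_N$ and for $x\in S$, \eqref{j2} and \eqref{ulip} give
\[
j_x((1-3\ve)h_N)\le J_{\zeta_x}((1-2\ve)h_N)\le J_f((1-\ve)h_N).
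\]
By Lemma \ref{one}$(i)$, almost surely
\begin{equation}\label{diverge}
\sum_{x\in S}p_x((1-4\ve)h_N)\ge N^{\kappa/2-o(1)}\to\infty .
\end{equation}
Given $A$, choose a subset of $S$ on which this sum lies in $[A,A+1]$. Proposition \ref{indep} for this subset gives $\limsup_N\mu_N^\eta(M_N\le(1-4\ve)h_N)\le e^{-A}$. Let $A\to\infty$. \qed

\subsection{Upper bound of the maximum}

For $\theta\in(0,1)$ we have $\E e^{\theta\cC(\zeta_0)}<\infty$. Let $\zeta$ be $\zeta_x$ or $\zeta_x^+$, and suppose that $\cC(\zeta)+J_\zeta(h)\ge a$ on an event $\mathcal A$. Then
\begin{equation}\label{annealed}
\E\bigl[e^{-J_\zeta(h)};\mathcal A\bigr]\le\E\bigl[e^{-\theta J_\zeta(h)};\mathcal A\bigr]\le C(\theta,L)e^{-\theta a}.
\end{equation}
We may always take $a=I(h)$.

Let $2^k\le N<2^{k+1}$. Since $h_N$ is nondecreasing, Lemma \ref{one}$(i)$ and \eqref{j1} show that on $\cG_N$,
\[
\mu_N^\eta(M_N>(1+2\ve)h_N)\le\sum_{x\in\Lambda_N}p_x((1+2\ve)h_N)\le\sum_{x\in\Lambda_{2^{k+1}}}\exp\bigl\{-J_{\zeta_x^+}((1+\ve)h_{2^k})\bigr\}.
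\]
The right side depends on $N$ only through $k$. By \eqref{annealed} with $\theta$ close to $1$, its expectation is at most $C2^{-ck}$. It therefore tends to $0$ almost surely. \qed

\medskip
The same bound gives $\E\sum_xp_x((1+2\ve)h_N)\to0$. Together with \eqref{diverge} and Fatou's lemma, this shows that $b_N\sim h_N$.

\section{Proof of Theorems \ref{thm2} and \ref{thm3}}

In this section we assume $(\widetilde A)$, or $(A_\alpha)$ and $(Q)$. Put $R_N=\lceil(\log N)^{3+4/\alpha}\rceil$. For a random variable $F_x$ attached to the site $x$, let $\widehat F_x$ be its conditional expectation given $\eta$ on $\Lambda_{R_N}(x)$. We use two simple facts.

First, suppose that each $F_x$ has Lipschitz weights $Cg(x-\cdot)$. Lemma \ref{conc}, applied conditionally with $r=(\log N)^{2/\alpha}$, gives for large $N$
\begin{equation}\label{range}
\Pb\Bigl(\max_{x\in\Lambda_N}|F_x-\widehat F_x|>1/\log N\Bigr)\le N^{-2d}.
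\end{equation}

Second, let $X_x\in[0,\rho_N]$, $x\in\Lambda_N$, be functions of $\eta$ on $\Lambda_{R_N}(x)$, which may depend on $N$. Suppose that $\sum_x\E X_x$ is bounded and that $\rho_N$ decays faster than every power of $\log N$. Then
\begin{equation}\label{bern}
\sum_{x\in\Lambda_N}(X_x-\E X_x)\to0\quad\text{a.s.}
\end{equation}
Indeed, the sum splits into $n=(2R_N+1)^d$ sums of independent terms. By Bernstein's inequality, each exceeds $\ve/n$ in absolute value with probability at most $2\exp\{-c\ve^2/(n^2\rho_N)\}$. This remains summable in $N$ after multiplication by $n$.

\subsection{The disorder near a high point}

Given $\ve$ and the parameters $\delta\le\ve$ and $L$ of Lemma \ref{local}, call $x$ \emph{regular} if $\cG_N$ occurs, $x$ is a bulk site, and $\|\zeta_x/h_N-f^*\|_2\le\ve$.

\begin{lemma}\label{regular}
Fix $\ve>0$. If $\delta$ is small enough, and then $L$ is large enough, the sum
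\[
\Sigma_N=\sum_{x\text{ not regular}}p_x((1-\delta)h_N)
\]
satisfies $\E\Sigma_N\le N^{-c}$ for large $N$. If $\alpha=2$, then also $\Sigma_N\to0$ almost surely.
\end{lemma}

\begin{proof}
Let $h=(1-2\delta)h_N$. For large $N$ we have $I(h)\ge(d-C\delta)\log N$. This follows from Lemma \ref{var2}$(ii)$, or under $(\widetilde A)$ from $I'(r)\le Cr$. On $\cG_N$, \eqref{j1} and \eqref{j2} bound the contribution of $x$ to $\Sigma_N$ by
\[
X_x=\begin{cases}e^{-J_{\zeta_x}(h)}\one\{\|\zeta_x/h_N-f^*\|_2>\ve\}&\text{if $x$ is a bulk site},\\ e^{-J_{\zeta_x^+}(h)}&\text{otherwise}.\end{cases}
\]
Take $\delta$ small. On the event in the first line, $\|\zeta_x/h-f^*\|_2\ge\ve/2$, and Lemma \ref{var2}$(iii)$ gives $\cC(\zeta_x)+J_{\zeta_x}(h)\ge(d+c)\log N$. (Under $(\widetilde A)$ this event is empty.) The second line concerns only $O(N^{d-1/2})$ sites. So \eqref{annealed} gives $\sum_x\E X_x\le N^{-c}$. The event $\cG_N^c$ contributes at most $CN^{-d}$ to $\E\Sigma_N$, and the first claim follows.

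Under $(\widetilde A)$ the $X_x$ are deterministic, which gives the second claim. Assume $(A_2)$. For $d'>d$, the probabilities $\Pb(\cC(\zeta_x)>d'\log|x|)$ are summable over $x\ne0$. So almost surely $\max_{x\in\Lambda_N}\|\zeta_x\|_2^2\le(d+o(1))\log N/c_2$. Since $(M^*)^2>d\|G\|_2^2/c_2$, \eqref{loc1} and Lemma \ref{var2}$(i)$ give $\max_xm(x)\le(1-2\delta)h_N$ eventually, if $\delta$ is small. Every term of $\Sigma_N$ is then at most $N^{-c}$. Now apply \eqref{bern} to $X_x\wedge N^{-c}$.
\end{proof}

For $\alpha<2$ we need finer information. Assume $(B_\alpha)$ and let $\gamma\in(0,1/4)$. Call $x$ \emph{$\gamma$-good} if $|\eta(x)/h_N-f^*(0)|\le\gamma f^*(0)$ and, for all $|s|\le h_N/\log\log N$,
\begin{equation}\label{good}
\bigl|W'(\eta(x)+s)/\lambda_N-G^*\bigr|\le\gamma,\qquad
\bigl|\Var_{\mu_N^{\eta+s\one_x}}(\phi(x))-G^*\bigr|\le\gamma .
\end{equation}

\begin{lemma}\label{goodlemma}
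Assume $(B_\alpha)$. For each $\gamma$ there are $\delta,c>0$ such that, for large $N$,
\[
\E\sum_{x\text{ not $\gamma$-good}}p_x((1-\delta)h_N)\le N^{-c}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{regular}, it suffices to show that regular sites are $\gamma$-good when $\ve$ is small and $L,N$ are large. The formulas for $f^*$ and $M^*$ give $W'(h_Nf^*(0))\sim G^*\lambda_N$. So only the variance needs an argument.

We first show that $u^*=G*f^*$ has nonzero gradient on every edge $\{y,y'\}$. Let $z\mapsto z'$ be the reflection exchanging $y$ and $y'$. Let $P$ be the side of the mirror containing $0$, and suppose that $y\in P$. The strong maximum principle gives $G(a-z)>G(a-z')$ for $a,z\in P$. Hence $f^*(z)\ge f^*(z')$ on $P$, with strict inequality at $z=0$. Therefore
\[
u^*(y)-u^*(y')=\sum_{z\in P}\bigl(G(y-z)-G(y-z')\bigr)\bigl(f^*(z)-f^*(z')\bigr)>0 .
\]

Fix $R$, take $L\ge2R+2$, and let $x$ be regular. By \eqref{loc2}, Lemma \ref{var2}$(i)$ and \eqref{lip},
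\[
m_N^{\eta+s\one_x}(x+y)=h_N\bigl(u^*(y)+O(\ve)\bigr)\quad\text{for }|y|\le R+1,\ |s|\le h_N/\log\log N .
\]
If $\ve$ is small in terms of $R$, all mean gradients in $\Lambda_{R+1}(x)$ thus have absolute value at least $ch_N$.

The function $k(r)=V'(r)-r/(2d)$ is Lipschitz, and $k'(r)\to0$ as $|r|\to\infty$. By \eqref{subg}, the variance of $k(\nabla\phi)$ under $\mu_N^{\eta+s\one_x}$ is therefore $o(1)$ on each of these edges. Let $w(y)=\Cov(\phi(x),\phi(x+y))$ under this measure. Integration by parts gives $\Cov(\phi(x),\cL\phi(x+y))=\one_0(y)$, so $-\Delta w=\one_0+o(1)$ on $\Lambda_R$. Since $0\le w\le g$, Proposition \ref{known}$(i)$ gives $|w(0)-G^*|\le CR^{2-d}+o(1)$. This is at most $\gamma$ if $R$ was chosen large.
\end{proof}

\subsection{The case $\alpha>1$}

We work under the assumptions of Theorem \ref{thm2}, so that $\lambda_N\to\infty$. Convergence of random variables is meant almost surely in case $(i)$ and in probability in case $(ii)$. Put $h(z)=b_N+z/\lambda_N$. For $\tau\in(0,1/2]$ let
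\[
S_\tau=\{x\in\Lambda_N:\ |t_x(b_N)/\lambda_N-1|\le\tau\},\qquad D_N(z)=\sum_{x\in\Lambda_N\setminus S_\tau}p_x(h(z)).
\]
For fixed $z$ and $x\in S_\tau$, \eqref{slope} and Lemma \ref{one}$(ii)$ give
\begin{equation}\label{ratio}
h(z)-m(x)\ge c\lambda_N,\qquad\Bigl|\log\frac{p_x(h(z))}{p_x(b_N)}+z\Bigr|\le\tau|z|+o(1).
\end{equation}

\begin{lemma}\label{typical}
For all $\tau$ and $z$, we have $\E D_N(z)\to0$ and $D_N(z)\to0$.
\end{lemma}

\begin{proof}[Proof for $\alpha=2$]
Here $\lambda_N\asymp h_N$. By Lemma \ref{regular}, it suffices to show that $t_x(b_N)=\lambda_N+O(\ve h_N)$ at regular sites. Under $(\widetilde A)$ this follows from \eqref{loc2}, since $u^{\lambda_N\one_0}(0)=h_N\sim b_N$. Under $(A_2)$, \eqref{loc2} and Lemma \ref{var2}$(i)$ give
\[
m_N^{\eta+s\one_x}(x)=h_N\langle G,f^*\rangle+sG^*+O(\ve h_N),\qquad0\le s\le Kh_N .
\]
The claim follows because $h_N(1-\langle G,f^*\rangle)/G^*=2dh_N/(M^*)^2\sim\lambda_N$.
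\end{proof}

\begin{proof}[Proof for $1<\alpha<2$]
Let $\mathcal A_x^\pm$ be the event that $x$ is $\gamma$-good and
\[
\pm(b_N-m(x)-G^*\lambda_N)>3\gamma\lambda_N .
\]
Suppose that $x$ is $\gamma$-good and neither event occurs. Since $\lambda_N=o(h_N/\log\log N)$, the variance bound in \eqref{good} gives $t_x(b_N)=(1+O(\gamma))\lambda_N$. So $x\in S_\tau$ if $\gamma$ is small.

By Lemma \ref{one}$(ii)$,
\[
\frac{\partial}{\partial\eta(x)}\log\bigl(p_x(h(z))e^{-W(\eta(x))}\bigr)=(b_N-m(x))_+-W'(\eta(x))+O(1).
\]
On $\mathcal A_x^\pm$, replacing $\eta(x)$ by $\eta(x)\pm1$ therefore multiplies $p_x(h(z))e^{-W(\eta(x))}$ by at least $e^{\gamma\lambda_N}$. (For the minus sign we use $3\gamma<1\le G^*$.) A change of variables in $\eta(x)$ gives
\[
\E[p_x(h(z));\mathcal A_x^\pm]\le e^{-\gamma\lambda_N}\E p_x(h(z)).
\]
By \eqref{ratio} and the definition of $b_N$, we have $\E\sum_{x\in S_\tau}p_x(h(z))\le C$. Lemma \ref{goodlemma} now yields
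\[
\E D_N(z)\le N^{-c}+2e^{-\gamma\lambda_N}\bigl(C+\E D_N(z)\bigr),
\]
and so $\E D_N(z)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We first show that
\begin{equation}\label{average}
\sum_{x\in\Lambda_N}p_x(b_N)\to1 .
\end{equation}
On $S_{1/2}$ we have $p_x(b_N)\le\rho_N:=e^{-c\lambda_N^2}$, and $\rho_N$ decays faster than every power of $\log N$. Let $q_x=p_x(b_N)\wedge\rho_N$. By Lemma \ref{typical}, $\E\sum_xq_x\to1$, and it suffices to prove $\sum_xq_x\to1$.

Write $q_x=\chi(F_x)$, where $F_x=\sqrt{1-\log p_x(b_N)}$ and $\chi(r)=e^{1-r^2}\wedge\rho_N$. If $r,r'\ge0$ and $|r-r'|\le1/\log N$, then
\[
|\chi(r)-\chi(r')|\le\frac{C}{\sqrt{\log N}}\bigl(\chi(r)\wedge\chi(r')\bigr)+N^{-2d}.
\]
Indeed, either both values are at most $N^{-2d}$, or $r,r'\le C\sqrt{\log N}$. By Lemma \ref{one}$(iii)$, \eqref{range} applies to $F_x$. Hence $\E\sum_x\chi(\widehat F_x)\to1$, and almost surely $\sum_xq_x=(1+o(1))\sum_x\chi(\widehat F_x)+o(1)$. Applying \eqref{bern} to $\chi(\widehat F_x)$ proves \eqref{average}.

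By \eqref{average}, \eqref{ratio} and Lemma \ref{typical}, the sum $\Theta=\sum_{x\in S_\tau}p_x(h(z))$ satisfies
\[
e^{-z-\tau|z|}-o(1)\le\Theta\le e^{-z+\tau|z|}+o(1).
\]
Each of its terms is at most $e^{-c\lambda_N^2}$. Proposition \ref{indep}, with $a\ge c\lambda_N$, gives
\[
\mu_N^\eta\bigl(\max_{S_\tau}\phi\le h(z)\bigr)=e^{-\Theta}+o(1).
\]
The left side differs from $F_N^\eta(z)$ by at most $D_N(z)\to0$. Letting $\tau\downarrow0$ along a sequence proves the convergence for each $z$. In case $(i)$, monotonicity extends it from rational $z$ to all $z$ simultaneously.
\end{proof}

\subsection{The case $\alpha\le1$}

\begin{proof}[Proof of Theorem \ref{thm3}]
Now $\lambda_N$ is bounded, and $\lambda_N\sqrt{G^*}\to\sigma$. Put
\[
\xi_x=\lambda_N(m(x)-b_N),\qquad T_N(a)=\sum_{x\in\Lambda_N}\Pb(\xi_x>a),\qquad A_N=(\log N)^{2/3}.
\]
Call $x$ \emph{high} if $\xi_x>-A_N$. Since $A_N/\lambda_N=o(h_N)$, a high site has $p_x((1-\delta)h_N)\ge1/2$ for large $N$. By Lemma \ref{goodlemma}, for each $\gamma$,
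\begin{equation}\label{high}
\sum_x\Pb(x\text{ is high but not $\gamma$-good})\le N^{-c}.
\end{equation}
At a $\gamma$-good site, the logarithmic Laplace transform of $\phi(x)-m(x)$ has second derivative within $\gamma$ of $G^*$, on intervals that exhaust $\R$. Hence
\begin{equation}\label{normal}
\sup_r\bigl|\mu_N^\eta(\phi(x)-m(x)\le r)-\Phi(r/\sqrt{G^*})\bigr|\to0
\end{equation}
uniformly over $\gamma$-good sites, as $N\to\infty$ and then $\gamma\to0$.

\smallskip
\noindent{\em Step 1: the intensity of high sites.}
Let $|v|\le1$ and $a\ge-A_N$. At a $\gamma$-good site, add $v/(G^*\lambda_N)$ to $\eta(x)$. By \eqref{good}, this changes $\xi_x$ by at least $v-\gamma$, and multiplies the density of $\eta(x)$ by at least $e^{-v-\gamma}$. A change of variables and \eqref{high} give
\begin{equation}\label{shift}
T_N(a+v-\gamma)\ge e^{-v-\gamma}\bigl(T_N(a)-N^{-c}\bigr).
\end{equation}
For a large constant $a_0$, the inequality $\xi_x>a_0$ implies $p_x(b_N)\ge1/2$. So $T_N(a_0)\le2$. Iterating \eqref{shift} with $v=1$ gives $T_N(a)\le Ce^{C|a|}$ for all $a\ge-A_N$.

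Since $p_x(b_N+z/\lambda_N)\le e^{-c(z-\xi_x)_+^2}$, it follows that for integers $A>|z|$,
\begin{equation}\label{tail}
\E\sum_{x:\,\xi_x\le-A}p_x(b_N+z/\lambda_N)\le C\sum_{j\ge A}e^{Cj-c(j+z)^2}+CN^de^{-cA_N^2}.
\end{equation}
The right side tends to $0$ as $N\to\infty$ and then $A\to\infty$.

By \eqref{shift}, used with both signs of $v$ and arbitrarily small $\gamma$, every subsequential limit of the monotone functions $T_N$ has the form $\kappa e^{-a}$ with $\kappa\ge0$. Pass to the limit in $\sum_x\E p_x(b_N)=1$, using \eqref{high}, \eqref{normal} and \eqref{tail}. This gives
\[
1=\kappa\int_\R\Phi(a/\sigma)e^{-a}da=\kappa e^{\sigma^2/2}.
\]
Thus $T_N(a)\to e^{-a-\sigma^2/2}$ for every $a$.

\smallskip
\noindent{\em Step 2: Poisson convergence.}
A $\gamma$-good site has $\eta(x)\ge(1-\gamma)h_N/G^*$. These events are independent, and for small $\gamma$ each has probability at most $N^{-2d/3}$. With \eqref{high}, we obtain $\max_x\Pb(x\text{ is high})\le N^{-c}$ and
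\begin{equation}\label{pairs}
\sum_{0<|x-y|\le2R_N}\Pb(x\text{ and }y\text{ are high})\le CR_N^d\bigl(N^{-c}+N^{-d/3}\bigr)\to0 .
\end{equation}

We use the Chen--Stein bound \cite[Theorem 1]{AGG}. Suppose that each event $\mathcal A_x$ is independent of the family $\{\mathcal A_y:|x-y|>2R_N\}$. Then the total variation distance between the law of $\sum_x\one_{\mathcal A_x}$ and the Poisson law with the same mean is at most
\[
2\sum_{|x-y|\le2R_N}\Pb(\mathcal A_x)\Pb(\mathcal A_y)+2\sum_{0<|x-y|\le2R_N}\Pb(\mathcal A_x\cap\mathcal A_y).
\]
Take $\mathcal A_x=\{\widehat\xi_x\in B\}$, where $B$ is a finite union of intervals and is bounded below. By \eqref{range}, Step 1 and the two preceding estimates, this distance tends to $0$, and the mean tends to $\int_Be^{-a-\sigma^2/2}da$. Convergence of these means and of the void probabilities implies that the point process $\{\widehat\xi_x\}$ converges in law to $\{\xi_i\}$ on $(-\infty,\infty]$. By \eqref{range}, so does $\{\xi_x\}$.

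\smallskip
\noindent{\em Step 3: the maximum.}
Let $S=\{x:\xi_x>-A\}$. Its cardinality is tight. By \eqref{high} and \eqref{pairs}, with probability tending to $1$ its points are $\gamma$-good and more than $2R_N$ apart. Proposition \ref{indep} and \eqref{normal} give
\[
\mu_N^\eta\bigl(\max_S\phi\le b_N+z/\lambda_N\bigr)-\prod_{x\in S}\Phi\Bigl(\frac{z-\xi_x}{\lambda_N\sqrt{G^*}}\Bigr)\to0\quad\text{in probability}.
\]
By Step 2, the product converges in law to $\prod_{\xi_i>-A}\Phi((z-\xi_i)/\sigma)$. Letting $A\to\infty$ and using \eqref{tail} proves \eqref{randomlimit}.

Finally let $\alpha<1$, so that $\lambda_N\to0$, and let $x^*$ maximize $m$. Choose $z_0$ so that $\xi_{x^*}>z_0+1$ with probability close to $1$. By \eqref{tail}, if $A$ is large, then with annealed probability close to $1$ all heights outside $S$ are at most $b_N+z_0/\lambda_N$. By Step 2, $m(x^*)$ exceeds every other mean height by an amount that tends to infinity in probability. By \eqref{subg}, $\max_S|\phi-m|$ is tight. Hence $\mu_N^\eta(M_N=\phi(x^*))\to1$ in probability, and \eqref{gausslimit} follows from \eqref{normal} at $x^*$.
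\end{proof}

\end{document}
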